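\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cc{\ensuremath{\mathbb{C}}}
\newcommand\rr{\ensuremath{\mathbb{R}}}

\begin{document}

\title{On sparse curves and low-degree curves:\\
A short proof of the polynomial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F\in\rr[X,Y]$ have degree $d\geq 1$ and let $G\in\rr[X,Y]$ have $t$
monomials. Koiran, Portier and Tavenas proved that the real solutions of
$$F(X,Y)=G(X,Y)=0$$
form $O(d^3t+d^2t^3)$ connected components. We give a short proof, which
needs only calculus, linear algebra and B\'ezout's theorem in the plane.
It also removes the term $d^3t$: there are at most $5d^2t^3$ components.
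For each fixed $t\geq 2$, this quadratic dependence on $d$ is optimal.
\end{abstract}

\section{Introduction}

By Descartes' rule of signs, a nonzero univariate polynomial with $t$
monomials has at most $2t-1$ distinct real roots, whatever its degree.
Khovanskii~\cite{Kho91} found degree-free bounds for systems in several
variables, and Bihan and Sottile~\cite{BS07} sharpened them. These general
bounds are exponential in the number of monomials.

Much more can be said about a system
\begin{align}\label{system}
  F(X,Y)=G(X,Y)=0
\end{align}
in which $F$ has degree $d$ and $G$ has $t$ monomials. It was first studied
by Sevostyanov, whose bound of 1978 has not survived (see~\cite{KPT} for the
history). For $d=1$, Avenda\~no~\cite{Ave09} gave a bound linear in $t$. For
arbitrary $d$, Koiran, Portier and Tavenas~\cite{KPT} showed that the set of
real solutions has $O(d^3t+d^2t^3)$ connected components, with no assumption
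of finiteness or nondegeneracy. Koiran and Skomra~\cite{KS20} later adapted
that proof to intersection multiplicities, and Mousseau~\cite{Mou26} bounded
these multiplicities when $F$ is a trinomial.

We give a simpler proof of the theorem of~\cite{KPT}, in the same generality
and with the bound $5d^2t^3$. To our knowledge, the term $d^3t$ had not been
removed before.

\subsection*{Overview of the proof}

The usual proof of Descartes' bound divides by a monomial, differentiates so
that this monomial disappears, and applies Rolle's theorem. We do the same
along the curve $F=0$. At step $k$ we divide by a Wronskian of $k$ monomials
of $G$, and B\'ezout's theorem shows that this Wronskian has few zeros on the
curve. This use of Wronskians and of B\'ezout's theorem is the strategy
of~\cite{KPT}. Three changes make it short.

\begin{enumerate}
\item In~\cite{KPT} one solves $F=0$ as $Y=\phi(X)$, and then has to expand
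  the higher derivatives of $\phi$ and of its powers. We form Wronskians with
  the derivation $XY(F_Y\partial_X-F_X\partial_Y)$ instead. They are
  polynomials, and one application of the product rule controls their
  degrees.
\item In~\cite{KPT} a cylindrical decomposition cuts the curve along $O(d^2)$
  vertical lines. This leaves $O(d^3)$ arcs, whence the term $d^3t$. We cut
  it only at the points where $XYF_Y=0$, and one auxiliary polynomial shows
  that $O(d^2)$ arcs remain. This count also settles the case of infinitely
  many solutions, so the Oleinik--Petrovski--Thom--Milnor bound is not
  needed.
\item We choose the monomials one at a time, like pivots in Gaussian
  elimination, so that $F$ divides none of their Wronskians. B\'ezout's
  theorem then applies in its ordinary form. We need no special real version
  of it, and no criterion for the linear independence of analytic functions.
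\end{enumerate}

Several ingredients are borrowed. The identity in Lemma~\ref{identity} is
classical and is usually attributed to Jacobi or Frobenius. Combining
Wronskians with Rolle's theorem goes back at least to P\'olya~\cite{Pol22};
our inequality~(\ref{sum}) is a variant for curves of inequalities of
Voorhoeve and van der Poorten~\cite{VP75} and of Koiran, Portier and
Tavenas~\cite[Theorem~9]{KPTW}. Differentiating along a curve by means of a
Jacobian is standard in fewnomial theory~\cite{Kho91,BS07}. On a line
$Y=aX+b$ our derivation becomes the toric operator $x(ax+b)\,d/dx$
of~\cite{Mou26}, where the corresponding case of the degree estimate in
Lemma~\ref{degree} appears. The auxiliary polynomial of Lemma~\ref{arcs} is in
the spirit of Milnor's perturbation argument~\cite{Mil64}. We prove everything
that we use from these sources.

\section{Technical Tools}

In this section $F$ is a polynomial of degree $d\geq 1$, irreducible in
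$\rr[X,Y]$, with partial derivatives $F_X$ and $F_Y$. We set
$$Q=XYF_Y$$
and assume that $F$ does not divide $Q$. Let $C\subseteq\rr^2$ be the zero set
of $F$, and let
$$M=\{p\in C \mid Q(p)\neq 0\}.$$
For $P\in\rr[X,Y]$, we write $Z(P)$ for the number of distinct zeros of $P$ on
$M$.

\subsection{The arcs of a low-degree curve}

We use B\'ezout's theorem in the following form (see e.g.~\cite{Ful69}).

\begin{theorem}[B\'ezout]\label{bezout}
If $P\in\rr[X,Y]$ is not divisible by $F$, then $P$ has at most $d\deg P$
zeros on $C$.
\end{theorem}

The usual complex statement applies because $F$ and $P$ are coprime over $\rr$,
hence over $\cc$. In particular, $C\setminus M$ has at most $d(d+1)$ points.

By an \emph{arc} we mean the graph $y=\phi(x)$ of a smooth function on a
nonempty open interval, bounded or not.

\begin{lemma}\label{arcs}
The connected components of $M$ are arcs, and there are at most $d(d+2)$ of
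them.
\end{lemma}

\begin{proof}
Since $F_Y\neq 0$ on $M$, the implicit function theorem shows that each
component is a smooth connected curve on which $x$ has no critical point.
Hence $x$ is strictly monotone along it, and it is an arc.

Take $n\geq 1$ distinct components and a point on each. For small
$\varepsilon>0$, the polynomial
$$H=Q^2-\varepsilon(1+X^2+Y^2)^{d+2}$$
is positive at these $n$ points, and so is not divisible by $F$. The set
$K=\{p\in C\mid H(p)\geq 0\}$ is contained in $M$, and it is compact because
$\deg Q^2<2d+4$. A component of $M$ is closed in $M$, so it meets $K$ in a
compact set. Thus $H$ is negative near both ends of each of our $n$ arcs, and
vanishes at least twice on each. Theorem~\ref{bezout} gives $2n\leq d(2d+4)$.
\end{proof}

\subsection{Wronskians along the curve}

Define a derivation $D$ of $\rr[X,Y]$ by
$$DP=XY(F_YP_X-F_XP_Y).$$
On an arc $y=\phi(x)$ contained in $M$ we have $\phi'=-F_X/F_Y$, so that
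\begin{align}\label{chain}
  \frac{d}{dx}P(x,\phi(x))=\frac{DP}{Q}(x,\phi(x)).
\end{align}
The \emph{Wronskian} of $f_1,\ldots,f_k\in\rr[X,Y]$ is the polynomial
$$W(f_1,\ldots,f_k)=\det\left(D^{i-1}f_j\right)_{1\leq i,j\leq k}.$$
The Wronskian of the empty family is $1$.

\begin{lemma}\label{degree}
Let $m_1,\ldots,m_k$ be monomials whose Wronskian is not divisible by $F$.
Then $Z(W(m_1,\ldots,m_k))\leq d^2\binom k2$.
\end{lemma}

\begin{proof}
For a monomial $m=X^aY^b$ and a polynomial $P$, the product rule gives
$$D(mP)=m\cdot\big((aYF_Y-bXF_X)P+DP\big),$$
and the second factor has degree at most $\deg P+d$. So $D^im$ is $m$ times a
polynomial of degree at most $id$. Taking $m_j$ out of column $j$, we get
$W(m_1,\ldots,m_k)=m_1\cdots m_k\,T$ with $\deg T\leq d\binom k2$. Monomials do
not vanish on $M$, and Theorem~\ref{bezout} applies to $T$.
\end{proof}

\begin{lemma}\label{identity}
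Let $f_1,\ldots,f_k\in\rr[X,Y]$ with $k\geq 1$. For $0\leq j\leq k$, put
$W_j=W(f_1,\ldots,f_j)$ and $L_j(P)=W(f_1,\ldots,f_j,P)$. If $W_k$ is not the
zero polynomial, then every $P\in\rr[X,Y]$ satisfies
$$W_k\,D\big(L_{k-1}(P)\big)-L_{k-1}(P)\,DW_k=W_{k-1}\,L_k(P).$$
\end{lemma}

\begin{proof}
Expansion along the last column shows that $L_j(P)$ is $W_jD^jP$ plus a
combination of $P,\ldots,D^{j-1}P$ with polynomial coefficients. The
coefficient of $D^kP$ is therefore $W_kW_{k-1}$ on both sides of the identity.
So their difference is $\sum_{i=0}^{k-1}A_iD^iP$, with polynomials $A_i$
independent of $P$. Both sides vanish for $P=f_1,\ldots,f_{k-1}$, and also for
$P=f_k$ since $L_{k-1}(f_k)=W_k$. Hence the $A_i$ solve a homogeneous linear
system of determinant $W_k\neq 0$, and they are all zero.
\end{proof}

\section{Counting the zeros of a sparse polynomial on a low-degree curve}

We can now state and prove the bound.

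\begin{theorem}\label{main}
Let $F\in\rr[X,Y]$ be a nonzero polynomial of degree $d$, and let
$G\in\rr[X,Y]$ have at most $t$ monomials, where $t\geq 1$. Then the set of
real solutions of~(\ref{system}) has at most $5d^2t^3$ connected components.
In particular, if this set is finite, it has at most $5d^2t^3$ points.
\end{theorem}

The theorem reduces to the setting of the previous section.

\begin{proposition}\label{irred}
Theorem~\ref{main} holds when $F$ is irreducible in $\rr[X,Y]$ and does not
divide $XYF_Y$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{irred}]
The solution set is the union of the solution sets obtained from the
irreducible factors of $F$ in $\rr[X,Y]$. Their degrees $d_i$ satisfy
$\sum_i d_i^2\leq d^2$, so we may assume that $F$ is irreducible. Exchanging
the variables if necessary, we may also assume that $F$ depends on $Y$. Then
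$F$ divides neither $X$ nor $F_Y$, and the proposition applies unless $F=cY$
for a constant $c$. In that case the solutions are given by the roots of
$G(X,0)$. They form either a whole line or, by Descartes' rule, a set of at
most $2t-1$ points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{irred}]
By Lemma~\ref{arcs}, $C$ consists of the $n\leq d(d+2)\leq 3d^2$ arcs of $M$
and of at most $d(d+1)\leq 2d^2$ other points. If $F$ divides $G$, the solution
set is $C$, which has at most $5d^2$ components. Assume from now on that $F$
does not divide $G$. We have to bound $Z(G)$.

We choose monomials $m_1,m_2,\ldots$ of $G$ one after the other, and write
$$W_k=W(m_1,\ldots,m_k),\qquad G_k=W(m_1,\ldots,m_k,G),$$
so that $W_0=1$ and $G_0=G$. Suppose that $m_1,\ldots,m_{k-1}$ have been chosen
and that $F$ does not divide $G_{k-1}$. The Wronskian is $\rr$-linear in its
last argument, so $G$ has a monomial $m_k$ for which $F$ does not divide $W_k$.
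This monomial differs from the previous ones, since $W_k\neq 0$. The process
therefore stops at some index $r$ with $1\leq r\leq t$. Then $F$ divides $G_r$,
but none of $G_0,\ldots,G_{r-1}$ and none of $W_0,\ldots,W_r$. By
Theorem~\ref{bezout}, each polynomial in these two lists has finitely many
zeros on $M$.

Fix $k$ with $1\leq k\leq r$. Removing the zeros of $W_k$ from $M$ leaves
$n+Z(W_k)$ arcs. Along each of them, (\ref{chain}) and Lemma~\ref{identity}
give
\begin{align}\label{derivative}
  \frac{d}{dx}\left(\frac{G_{k-1}}{W_k}\right)=\frac{W_{k-1}\,G_k}{Q\,W_k^2}.
\end{align}
Suppose that $k<r$. By Rolle's theorem, $G_{k-1}$ has on each of these arcs at
most one more zero than $W_{k-1}G_k$. It may also vanish at the $Z(W_k)$
removed points, so
$$Z(G_{k-1})\leq Z(G_k)+Z(W_{k-1})+2Z(W_k)+n.$$
For $k=r$, the right-hand side of~(\ref{derivative}) is zero, and
$G_{r-1}/W_r$ is constant on each arc. These constants are nonzero because
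$Z(G_{r-1})$ is finite. Hence
$$Z(G_{r-1})\leq Z(W_r).$$
Adding these $r$ inequalities, we obtain
\begin{align}\label{sum}
  Z(G)\leq (r-1)n+3\sum_{k=1}^r Z(W_k).
\end{align}
By Lemma~\ref{degree}, the sum is at most
$d^2\sum_{k=1}^t\binom k2=d^2(t^3-t)/6$. Together with the points of
$C\setminus M$, the system therefore has at most
$$d^2\left(2+3(t-1)+\frac{t^3-t}{2}\right)\leq 5d^2t^3$$
real solutions.
\end{proof}

\begin{remark}
The exponent of $d$ cannot be lowered, even for $t=2$. Take $G=Y-X^{d+1}$ and
any $\binom{d+2}{2}-1$ points of the curve $G=0$. By linear algebra, some
nonzero $F$ of degree at most $d$ vanishes at all of them. The substitution
$Y=X^{d+1}$ sends the monomials of $F$ to distinct powers of $X$, so
$F(X,X^{d+1})\neq 0$. The number of real solutions of~(\ref{system}) is thus
finite, and it is at least $d(d+3)/2$.
\end{remark}

\end{document}
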